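# Inverse spectral solution and long-time behaviour of vector peakons in Euclidean Clifford algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-peakon solutions of the $d$-component Camassa–Holm system associated with a Clifford algebra of Euclidean signature. Hone, Novikov and Szmigielski analysed these solutions in the Hunter–Saxton limit $\alpha=0$. Here we treat $\alpha>0$, for all $N$ and $d$ and with no sign condition on the amplitudes. The inverse spectral problem is solved by scalar determinants whose size does not depend on $d$. For every solution with simple spectrum, the peaks stay within a bounded distance of straight lines whose slopes are Abelian integrals. For $d\ge2$, almost every solution is free of collisions and splits into peaks with distinct mean velocities, while the amplitudes approach a trajectory of a spin chain exponentially fast. Bound states of any number of peaks occur on an exceptional set.

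## 1. Introduction

The subject of this paper is the system

$$
M_t=(uM)_x+u_xM+(M,v)e_1-(M,e_1)v,\qquad u_{xx}-4\alpha u=2(M,e_1),\qquad v_x=-2P_VM, \tag{1.1}
$$

for a field $M(x,t)\in\mathbb R^d$. Here $e_1,\dots,e_d$ is an orthonormal basis, $P_V$ is the orthogonal projection onto $V=e_1^\perp$, and $v$ takes values in $V$. We assume $\alpha>0$ and rescale so that $\alpha=\frac14$.

An $N$-peakon is a measure $M=\sum_jM_j\delta_{x_j}$ with $x_1<\dots<x_N$ and $M_j\ne0$. Write $M_j=p_je_1+q_j$ with $q_j\in V$. With the normalization of [5, 11], the fields are

$$
u=-\sum_kp_ke^{-|x-x_k|},\qquad v=-\sum_kq_k\operatorname{sgn}(x-x_k), \tag{1.2}
$$

and (1.1) becomes

$$
\dot x_j=-u(x_j),\qquad \dot M_j=\langle u_x\rangle(x_j)M_j+\big(M_j,\langle v\rangle(x_j)\big)e_1-p_j\langle v\rangle(x_j), \tag{1.3}
$$

where $\langle\cdot\rangle$ is the mean of the one-sided limits.

For $d=1$ these are the peakons of Camassa and Holm [7], for which Beals, Sattinger and Szmigielski [3] found explicit formulae. Beals and Szmigielski studied a two-component version with Minkowski signature, including its discrete inverse problem [4]. They then introduced the Clifford algebra system, with its Weyl function and Lax equation [5].

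Hone, Novikov and Szmigielski [11] considered Euclidean signature with $\alpha=0$. They obtained a continued fraction for the Weyl function and its time evolution. They left open the explicit inversion formulae, the case $\alpha\neq0$, and the long-time behaviour of multi-peakons. The closest later work is by Karlson and Szmigielski [13]. For $\alpha>0$, $N=d=2$, Minkowski signature and positive masses, they proved that the peaks separate while the amplitudes approach a periodic orbit.

Two obstacles arise in our setting. Unlike at $\alpha=0$, the vector $v(+\infty,t)$ is not conserved, so the spectral data evolve nonlinearly. Also, there is no cone of positive masses to exclude collisions or force separation. We prove the following results.

* Positions and amplitudes are explicit functions of the spectral data (Theorem 3.2).
* Collisions occupy a set of codimension at least $d$ in the space of spectral data. For $d\ge2$, almost every solution is therefore global (Theorem 4.3). This is false for $d=1$.
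* Every solution with simple spectrum satisfies $x_j(t)=\gamma_{(j)}t+O(1)$ as $t\to+\infty$, with velocities given by Abelian integrals (Theorem 5.1).
* For $d\ge2$ the velocities are almost always distinct, and the solution is then asymptotic to an explicitly identified trajectory of a spin chain (Theorems 6.1 and 6.2).

Several tools come from elsewhere. The skew matrix in Section 3 is that of vector Padé approximation [9, 10]. For $d=2$ our spectral data resemble those of antilinear Jacobi operators [12, 15]. The reflection in Section 4 is Adler's recutting map [1]. The spin chain is a closed dressing chain in the sense of [17] for the linear problem of the vector modified KdV equation [2]. Section 5 uses the idea of the Baker–Akhiezer function [14].

Sections 2 and 3 treat the forward and inverse problems. Section 4 introduces the spin chain and deals with collisions. Sections 5 and 6 concern large times, and Section 7 lists open questions. The dynamical results assume simple spectrum, which excludes a set of initial data of codimension at least $d$.

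## 2. Lax pair and the forward problem

Let $\mathcal C\ell$ be the real Clifford algebra with $e_\mu e_\nu+e_\nu e_\mu=2\delta_{\mu\nu}$. Denote reversion by $*$ and the scalar part by $\operatorname{tr}$, and put $|a|^2=\operatorname{tr}(a^*a)$. If $b$ is a product of vectors, then $|ba|=|b||a|$.

An element $X=X_0+\vec X$ of $J=\mathbb R\oplus\mathbb R^d$ is called a *paravector*. Put $\bar X=X_0-\vec X$ and $Q(X)=X\bar X=X_0^2-|\vec X|^2$, and let $Q(X,Y)$ be the associated bilinear form. Then $X^{-1}=\bar X/Q(X)$ and $XYX\in J$, and

$$
Q(XYX)=Q(X)^2Q(Y),\qquad Q(X^{-1}-Y^{-1})=\frac{Q(X-Y)}{Q(X)Q(Y)}. \tag{2.1}
$$

Left multiplication by $X$ is a symmetric operator with eigenvalues $X_0\pm|\vec X|$, each of multiplicity $2^{d-1}$. We write $X\ge0$ if this operator is nonnegative. A nonzero $X\geq0$ with $Q(X)=0$ is called *null*. The operations $*$, $\bar{\ }$ and $Q$ are extended to complex coefficients without conjugation.

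### 2.1 The Weyl function and its time evolution

The spectral problem is $\Phi_{xx}=(\frac14+\lambda M)\Phi$. Set

$$
\xi_j=e^{x_j},\qquad \xi_0=0,\qquad l_j=\xi_j-\xi_{j-1}.
$$

On $(x_j,x_{j+1})$ write $\Phi=e^{x/2}A_j+e^{-x/2}B_j$, with $A_0=1$ and $B_0=0$. The jump conditions give

$$
\begin{pmatrix}A_j\\B_j\end{pmatrix}=T_j\begin{pmatrix}A_{j-1}\\B_{j-1}\end{pmatrix},\qquad T_j=I+\lambda M_jE_j,\qquad E_j=\begin{pmatrix}1&\xi_j^{-1}\\-\xi_j&-1\end{pmatrix}.
$$

The combination $\xi_jA+B$ is unchanged by $T_j$. Hence $F_j=\xi_j+B_jA_j^{-1}$ satisfies

$$
F_j^{-1}=\lambda M_j/\xi_j+(l_j+F_{j-1})^{-1},\qquad F_0=0. \tag{2.2}
$$

We call $F=F_N$ the Weyl function. By (2.2) it is paravector-valued, with $F(-\lambda)=\bar F(\lambda)$ and $F(0)=\xi_N$.

It will be useful to let $w(t)=v(+\infty,t)\in V$ be arbitrary, by adding a function of $t$ to $v$ in (1.3). The choice (1.2) is $w=-\sum q_j$. Put

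$$
z=1/\lambda,\qquad U_w(z)=\tfrac12e_1(z+w).
$$

The next statement is a form of the evolution law in [5]. We verify it directly for (1.3).

**Proposition 2.1.** *The function $W=F-\xi_N$ satisfies*

$$
\dot W=U_w(-z)W+WU_w(-z)^*-\sum_kp_k\xi_k .
$$

*Proof.* On $(x_j,x_{j+1})$ we have $v=v_j$ and $u=-a_je^x-b_je^{-x}$, where $a_N=b_0=0$ and $b_N=\sum p_k\xi_k$. Define

$$
\mathbf V_j=\begin{pmatrix}U_{v_j}(z)&a_j\\-b_j&U_{v_j}(-z)\end{pmatrix},\qquad K_j=\begin{pmatrix}0&\xi_j^{-1}\\\xi_j&0\end{pmatrix}.
$$

We claim that $\dot T_j=\mathbf V_jT_j-T_j\mathbf V_{j-1}$. The terms of order $\lambda^{-1}$ cancel.

With $\sigma_3=\operatorname{diag}(1,-1)$, we have

$$
\mathbf V_j-\mathbf V_{j-1}=-e_1q_j-p_jK_j,\qquad [\sigma_3,E_j]=2K_j,\qquad \{\sigma_3,E_j\}=2I .
$$

These relations show that the terms of order $\lambda^0$ cancel too.

The difference $\mathbf V_j-\mathbf V_{j-1}$ anticommutes with $M_jE_j$. At order $\lambda$ we may therefore replace both matrices by their mean, which gives

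$$
\tfrac12[e_1\langle v\rangle,M_j]E_j+M_j\big(\langle u_x\rangle E_j+uK_j\big)
$$

evaluated at $x_j$. This equals $\frac d{dt}(M_jE_j)$ by (1.3), because $\dot E_j=-\dot x_jK_j$ and $\frac12[e_1v,M]=(M,v)e_1-(M,e_1)v$. The claim follows.

The first column of $T_N\cdots T_1$ now yields

$$
\dot A_N=U_w(z)A_N-A_NU_{v_0}(z),\qquad \dot B_N=U_w(-z)B_N-b_NA_N-B_NU_{v_0}(z).
$$

Differentiate $W=B_NA_N^{-1}$ and use $U_w(z)=-U_w(-z)^*$. ∎

### 2.2 Spectral data

For a polynomial $P=\sum\lambda^mP_m$ over $\mathcal C\ell$ and a nonzero vector $C$, define

$$
P[C]=\sum_m(-C^{-1})^mP_m .
$$

**Proposition 2.2.** *The Weyl function has the form*

$$
F=\frac12\sum_c\Big(\frac{\rho_c}{1+\lambda c}+\frac{\bar\rho_c}{1-\lambda c}\Big),
$$

*with distinct $c>0$ and nonzero paravectors $\rho_c\ge0$. There are $N$ terms if those with non-null $\rho_c$ are counted twice.*

*Suppose all the $\rho_c$ are null, in which case we say that the spectrum is simple. Write them as $\rho_k=e^{y_k}(1+C_k/c_k)$, with $C_k\in\mathbb R^d$ and $|C_k|=c_k$. Then*

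$$
F=\sum_{k=1}^Ne^{y_k}(1+\lambda C_k)^{-1}, \tag{2.3}
$$

*and for $0\le n<N$,*

$$
e^{x_{N-n}}=\min\Big\{\sum_ke^{y_k}|P[C_k]|^2:\ \deg P\le n,\ P_0=1\Big\}. \tag{2.4}
$$

*Proof.* Let $G=(\xi_{\min(i,j)})$. Its inverse is the tridiagonal matrix of the form $\sum l_j^{-1}(\phi_j-\phi_{j-1})^2$, where $\phi_0=0$. On $\mathcal C\ell^N$ put $\langle\phi,\psi\rangle=\phi^*G^{-1}\psi$. The operator $K=G\operatorname{diag}(M_j/\xi_j)$ is invertible and is symmetric for the inner product $\operatorname{tr}\langle\cdot,\cdot\rangle$.

Let $\xi$ be the last column of $G$. Gaussian elimination in $G^{-1}+\lambda\operatorname{diag}(M_j/\xi_j)$ reproduces (2.2), so

$$
F=\langle\xi,(1+\lambda K)^{-1}\xi\rangle .
$$

The spectral theorem gives the partial fractions and the inequalities $\rho_c\ge0$.

For $1\le m\le N$, the vector $K^{-m}\xi$ is supported on the last $m$ sites, and its entry at site $N-m+1$ is invertible. Thus $\xi$ is cyclic. The rank of left multiplication by $\rho_c$ therefore equals the dimension of the eigenspace for $c$. These dimensions, over both signs of $c$, add up to $N2^d$, which gives the count.

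By the same triangular structure, the vectors $\phi=\sum_{m\le n}(-K^{-1})^m\xi P_m$ with $P_0=1$ are exactly those with $\phi_j=\xi_j$ for $j\le N-n$. Among them the least value of $\operatorname{tr}\langle\phi,\phi\rangle$ is $l_1+\dots+l_{N-n}=\xi_{N-n}$. Finally, comparison with (2.3) gives

$$
\langle\xi,(-K^{-1})^m\xi\rangle=s_m:=\sum_ke^{y_k}(-C_k^{-1})^m . \tag{2.5}
$$

Hence $\operatorname{tr}\langle\phi,\phi\rangle=\sum_ke^{y_k}|P[C_k]|^2$. ∎

Let $\mathcal S$ be the set of data $(y_k,C_k)_{k=1}^N$ with the $c_k=|C_k|$ positive and distinct. It has dimension $N(d+1)$. Data that differ only in labelling give the same $F$.

**Corollary 2.3.** *Simplicity of the spectrum and the numbers $c_k$ are preserved in time, and*

$$
\dot\rho_k=U_w(c_k)\rho_k+\rho_kU_w(c_k)^* . \tag{2.6}
$$

*Equivalently,*

$$
\dot y_k=(C_k,e_1),\qquad \dot C_k=c_k^2e_1-(C_k,e_1)C_k+\tfrac12[e_1w,C_k]. \tag{2.7}
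$$

*Proof.* Let $\dot Y=U_w(z)Y$ with $Y|_{t=0}=1$. By Proposition 2.1, $W$ differs from $Y(-z)\,W|_{t=0}\,Y(-z)^*$ by an entire function of $z$. Compare residues at $z=-c_k$. ∎

## 3. The inverse problem

### 3.1 The range of the spectral map

Dimensions below are those of semialgebraic sets, with $e^{x_j}$ and $e^{y_k}$ used as coordinates.

**Theorem 3.1.** *The Weyl function determines the configuration $(x_j,M_j)$. Let $\Sigma\subset\mathcal S$ consist of the data that come from no configuration. Then $\Sigma$ has dimension at most $N(d+1)-d$, and so does the set of configurations with non-simple spectrum.*

*Proof.* Consider real rational paravector-valued functions with $h(-\lambda)=-\bar h(\lambda)$ that are matrix Herglotz functions under left multiplication. They have the form

$$
h=a\lambda+b+\sum_i\frac{r_i}{\lambda_i-\lambda},\qquad a\geq0,\quad r_i\ge0 .
$$

By parity, $b$ is a vector, while $a$, $\sum r_i$ and the residue at $0$ are scalars. A nonzero $h$ thus has an invertible leading term at infinity, and $-h^{-1}$ belongs to the same class.

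Let $\deg h$ be $2^{-d}$ times the McMillan degree, which is the total rank of $a$ and the $r_i$. The McMillan degree is invariant under inversion.

Suppose $h\ne0$ is bounded at infinity and $h(0)=0$. Write $-h^{-1}=a\lambda-b+g$ with $g(\infty)=0$. Here $b\ne0$ if $a=0$. The function $g$ has a pole at $0$ with invertible residue. Hence $-g^{-1}=l\lambda+\tilde h$, where $l>0$, $\tilde h$ is bounded at infinity and $\tilde h(0)=0$. Thus

$$
h^{-1}=b-a\lambda+(l\lambda+\tilde h)^{-1}. \tag{3.1}
$$

This step is unique. It lowers the degree by one if $a=0$, and by two if $a>0$.

For data in $\mathcal S$, the function $h=\lambda F$ has degree $N$, and we iterate (3.1) until $\tilde h=0$. If $a=0$ at every step we obtain (2.2), and hence a configuration. Conversely, for any configuration the steps are those of (2.2), which proves uniqueness.

If $a>0$ at $m\ge1$ steps, then $F$ depends rationally on

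$$
(N-2m)(d+1)+m(d+2)=N(d+1)-md
$$

parameters. This bounds $\dim\Sigma$. A Weyl function with $m$ non-null residues $\rho_c$ depends on the same number of parameters, so uniqueness gives the last assertion. ∎

The term $a\lambda$ in (3.1) is the counterpart of the term that records scalar peakon–antipeakon collisions in [8].

### 3.2 Determinant formulae

From the moments (2.5), form the real skew matrix

$$
k_{ij}=-k_{ji}=\sum_{m=i}^{j-1}Q(s_m,s_{i+j-1-m}),\qquad 0\le i\le j .
$$

For a unit vector $e$, let $\partial_e$ be the vector field on $\mathcal S$ given by

$$
\partial_ey_k=(C_k,e),\qquad \partial_eC_k=c_k^2e-(C_k,e)C_k .
$$

**Theorem 3.2.** *For a configuration with simple spectrum and $0\le n<N$,*

$$
e^{2x_{N-n}}=\frac{\det(k_{2i,2j+1})_{i,j=0}^{n}}{\det(k_{2i,2j+1})_{i,j=1}^{n}}, \tag{3.2}
$$

*where the denominator is positive, and equals $1$ when $n=0$. The amplitudes are determined by*

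$$
\sum_ie^{-|x_j-x_i|}(M_i,e)=\partial_ex_j\qquad\text{for all unit vectors }e. \tag{3.3}
$$

*Proof.* For any paravector series $f=f_\infty+\sum_{m\geq0}s_m\lambda^{-m-1}$, direct expansion gives

$$
\frac{Q(f(\lambda)-f(\lambda'))}{\lambda-\lambda'}=\sum_{i,j\geq0}k_{ij}\lambda^{-i-1}\lambda'^{-j-1}.
$$

Let $\tau_n(f)$ be the Pfaffian of $(k_{ij})_{0\le i,j<2n}$, with $\tau_0=1$. It does not depend on $f_\infty$. We need two rules, valid for invertible $f_\infty$ and for a scalar $l\neq0$ respectively:

$$
\tau_n(f^{-1})=Q(f_\infty)^{-2n}\tau_n(f),\qquad \tau_n\big((l\lambda+f)^{-1}\big)=l^{2-4n}\tau_{n-1}(f). \tag{3.4}
$$

By (2.1), inversion divides the kernel by $Q(f(\lambda))Q(f(\lambda'))$. This is a triangular change of basis with diagonal $Q(f_\infty)^{-1}$, which gives the first rule.

For the second, the kernel of $l\lambda+f$ is that of $f$ plus $l^2(\varphi(\lambda)-\varphi(\lambda'))$, where $\varphi=\lambda+2\operatorname{tr}f/l$. In the basis $\varphi,1,\lambda^{-1},\dots$ its matrix is

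$$
l^2\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus(k_{ij}).
$$

Division by $Q(l\lambda+f)=l^2\lambda^2+\cdots$ maps this basis triangularly to $\lambda^{-1},\lambda^{-2},\dots$, with diagonal $l^{-2}$. The second rule follows.

Now put $h_j=\lambda F_j$, $f_j=(\xi_j-F_j)/\lambda$ and $g_j=f_j^{-1}-\lambda/\xi_j$. From (2.2),

$$
h_j^{-1}=\frac{M_j}{\xi_j}+(l_j\lambda+h_{j-1})^{-1},\qquad g_j^{-1}=\xi_jM_j+\Big(\frac{l_j\lambda}{\xi_j\xi_{j-1}}+g_{j-1}\Big)^{-1}\quad(j\ge2).
$$

The rules (3.4) give $\tau_n(h_j)>0$ for $n\le j$, and $\tau_{n+1}(f_j)=\xi_j^{4n+2}\tau_n(g_j)$. For $1\le n<j$ they also give

$$
\frac{\tau_{n+1}(f_j)}{\tau_n(h_j)}=\xi_j^{4n+2}\,\xi_j^{-8n}(\xi_j\xi_{j-1})^{4n-2}\,\frac{\tau_{n-1}(g_{j-1})}{\tau_{n-1}(h_{j-1})}=\frac{\tau_n(f_{j-1})}{\tau_{n-1}(h_{j-1})}.
$$

Iterating, $\tau_{n+1}(f_N)/\tau_n(h_N)=\tau_1(f_{N-n})=\xi_{N-n}^2$.

The moments of $f_N$ are $s_m$, and those of $h_N$ are $-s_{m+2}$. Even moments are scalars and odd moments are vectors, so $k_{ij}=0$ when $i+j$ is even. The two Pfaffians therefore reduce to the determinants in (3.2).

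Finally, $F$ does not depend on which unit vector is called $e_1$. Apply Corollary 2.3 with $e$ in place of $e_1$ and with $w=0$. The spectral data move along $\partial_e$, and the first equation of (1.3) becomes (3.3). The matrix $(e^{-|x_j-x_i|})$ is positive definite, so (3.3) determines the $M_i$. ∎

**Example 3.3.** For $N=2$ and any $d$,

$$
e^{x_2}=e^{y_1}+e^{y_2},\qquad e^{x_1}=\frac{e^{y_1+y_2}|C_1-C_2|^2}{c_2^2e^{y_1}+c_1^2e^{y_2}} .
$$

The two positions coincide exactly when $e^{y_1}C_1^{-1}+e^{y_2}C_2^{-1}=0$.

## 4. Dressing transformations and collisions

### 4.1 The free chain

By the remainder theorem, $P[C]=0$ if and only if $1+\lambda C$ is a left factor of $P$. For a vector $S\ne C$, expanding the definition gives

$$
\big((1+\lambda S)P\big)[C]=C^{-1}(C-S)\,P[C'],\qquad C'=(C-S)^{-1}C(C-S). \tag{4.1}
$$

Note that $|C'|=|C|$.

Given labelled data in $\mathcal S$, put $(\hat y_1,S_1)=(y_1,C_1)$. Transform each remaining pair by

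$$
(y,C)\mapsto(y',C'),\qquad y'=y+2\log\frac{|C-S_1|}{|C|}, \tag{4.2}
$$

with $S=S_1$ in the formula for $C'$. Repeat the construction on these $N-1$ pairs. This defines $(\hat y_k,S_k)$ for all $k$, with $|S_k|=c_k$. Set

$$
Z_n=(1+\lambda S_1)\cdots(1+\lambda S_n).
$$

**Lemma 4.1.** *The map $(y,C)\mapsto(\hat y,S)$ is an analytic diffeomorphism of $\mathcal S$, and $\hat y-y$ is bounded when the $c_k$ are fixed. Also:*

1. *$P[C_1]=\dots=P[C_n]=0$ if and only if $Z_n$ is a left factor of $P$;*
2. *$e^{y_k}|Z_{k-1}[C_k]|^2=e^{\hat y_k}$;*
3. *for a configuration with these data, $A_N=Z_N$ and $\sum M_j=\sum S_k$.*

*Proof.* In terms of $\rho=e^y(1+C/c)$, the step (4.2) is

$$
\rho'=c^{-2}(c-S_1)\rho(c-S_1). \tag{4.3}
$$

Since $c\ne c_1$, this is an invertible linear map preserving the null cone. The whole construction is triangular, which proves the first sentence. Statements 1 and 2 follow from (4.1) by induction.

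The product $FA_N=\xi_NA_N+B_N$ is a polynomial, and the terms of (2.3) have distinct poles. So each $1+\lambda C_k$ is a left factor of $A_N$. Since $\deg A_N\le N$ and $A_N=1+\lambda\sum M_j+\cdots$, statement 3 follows. ∎

The normalization (1.2) thus means $w=-P_V\sum S_k$. With this choice, (2.7) is an analytic vector field on $\mathcal S$. It is complete because each $C_k$ stays on a sphere. We call it the *spectral flow*.

**Proposition 4.2.** *For any $w(t)$, equations (2.7) imply $\dot{\hat y}_k=(S_k,e_1)$. Under the spectral flow,*

$$
\dot{\hat y}_k=(S_k,e_1),\qquad \dot S_k=\tfrac12\Big[e_1\sum_i\operatorname{sgn}(k-i)P_VS_i,\ S_k\Big], \tag{4.4}
$$

*and $L=(z+S_1)\cdots(z+S_N)e_1$ satisfies $\dot L=[U_w(z),L]$.*

*Proof.* Put $w_0=w$ and $w_k=w_{k-1}+2P_VS_k$. For $k=1$, equation (2.7) can be written as

$$
\dot S_k=\tfrac12[e_1(w_{k-1}+P_VS_k),S_k].
$$

Comparison of powers of $z$ shows that this is equivalent to

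$$
\partial_t(z+S_k)=U_{w_{k-1}}(z+S_k)-(z+S_k)U_{w_k}. \tag{4.5}
$$

Since $(z+S_1)^{-1}=(z-S_1)/(z^2-c_1^2)$, the transformed residues (4.3) satisfy (2.6) with $w_1$ in place of $w$. Induction gives (4.5) and $\dot{\hat y}_k=(S_k,e_1)$ for all $k$.

For the spectral flow we obtain (4.4), and $w_N=-w$. Multiply the relations (4.5) together and use $U_{-w}e_1=e_1U_w$. ∎

We call (4.4) the *free chain*. It is what remains of (1.3) when the exponentials $e^{-|x_i-x_j|}$ with $i\ne j$ are dropped and the peaks are numbered from the right. It conserves $H=\sum(S_k,e_1)=\sum p_j$. The Lax equation for $L$ agrees with the one found in [5].

### 4.2 Global existence

**Theorem 4.3.** *The positions of a solution with simple spectrum extend to real analytic functions of $t\in\mathbb R$. Outside a discrete set of times, at which two positions coincide, they give a solution of (1.3) with amplitudes (3.3).*

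*If $d\ge2$, then for almost every initial configuration there are no such times, and the solution of (1.3) exists for all $t\in\mathbb R$.*

*Proof.* By Lemma 4.1, the quadratic form in (2.4) is positive definite on polynomials of degree less than $N$. Hence (2.4) defines analytic functions $x_1\le\dots\le x_N$ on all of $\mathcal S$.

Off $\Sigma$ the inequalities are strict. Conversely, suppose they are strict at some point, and define the $M_j$ near it by (3.3). Since $\mathcal S\setminus\Sigma$ is dense, continuity shows that $(x_j,M_j)$ has Weyl function (2.3). No $M_j$ vanishes, as otherwise $\lambda F$ would have degree less than $N$. So $\Sigma$ is precisely the set where two of the $x_j$ coincide.

Along the spectral flow, $x_{j+1}-x_j$ is analytic in $t$ and positive at $t=0$. Its zeros are therefore isolated. At all other times, Corollary 2.3 and uniqueness for ordinary differential equations identify the reconstructed configuration with a solution of (1.3).

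By Theorem 3.1, the trajectories meeting $\Sigma$ fill a smooth image of a set of dimension at most $N(d+1)-d+1$. This has measure zero if $d\geq2$. The reconstruction map is analytic on $\mathcal S\setminus\Sigma$, so it carries sets of measure zero to sets of measure zero. The non-simple configurations also have measure zero. ∎

### 4.3 Comparison with the free chain

**Lemma 4.4.** *Fix the $c_k$ and label the data so that $y_1\ge\dots\ge y_N$. Then $x_{N+1-k}-y_k$ is uniformly bounded. Moreover, as $\epsilon=\max_ie^{y_{i+1}-y_i}\to0$,*

$$
x_{N+1-k}=\hat y_k+O(\epsilon),\qquad M_{N+1-k}=S_k+O(\epsilon),
$$

*uniformly in the directions of the $C_i$.*

*Proof.* Use (2.4) with $n=k-1$. The choice $P=Z_{k-1}$ bounds the minimum above by a constant times $e^{y_k}$. For the lower bound, $\sum_{i\le k}|P[C_i]|^2$ is positive definite on polynomials of degree less than $k$. This holds uniformly, because the $C_i$ range over a product of spheres. The first assertion follows.

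By Lemma 4.1, the values $\eta_i=P[C_i]$ for $i<k$ are affine coordinates on the admissible polynomials, with origin $Z_{k-1}$. Put $\epsilon_i=e^{y_{i+1}-y_i}$ and $\mathcal E=\operatorname{diag}(e^{y_k-y_i})_{i<k}$. Then

$$
e^{x_{N+1-k}-y_k}=\min_\eta\big(\eta^T\mathcal E^{-1}\eta+a+2b^T\eta+\eta^T\mathcal H\eta\big)=a-b^T\mathcal E(I+\mathcal H\mathcal E)^{-1}b .
$$

The coefficients $a,b,\mathcal H$ come from the terms with $i\ge k$. They are analytic in $C$ and polynomial in the $\epsilon_i$, and $a=e^{\hat y_k-y_k}$ when all $\epsilon_i=0$.

Thus $x_{N+1-k}-\hat y_k$ is analytic in $(\epsilon_i,C)$ near $\epsilon=0$ and vanishes there. Since $\partial_e\epsilon_i=O(\epsilon)$, its derivative along $\partial_e$ is also $O(\epsilon)$. Proposition 4.2, with $e$ in place of $e_1$ and $w=0$, gives $\partial_e\hat y_k=(S_k,e)$. The matrix in (3.3) is $I+O(\epsilon)$, so the estimate for the amplitudes follows. ∎

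## 5. Asymptotic velocities

### 5.1 The spectral curve

Define operators on $J\otimes\mathbb C\cong\mathbb C^{d+1}$ by

$$
\mathsf R(z)X=LXL^*,\qquad \mathsf U(z)X=U_w(z)X+XU_w(z)^* .
$$

Writing $X=X_0+X_1e_1+X_V$, the equation $\dot X=\mathsf UX$ reads

$$
\dot X_0=zX_1,\qquad \dot X_1=zX_0+(w,X_V),\qquad \dot X_V=-X_1w. \tag{5.1}
$$

Its fundamental matrix $\mathsf Y(z,t)$ is entire in $z$ and preserves $Q$. It is unitary for $z\in i\mathbb R$. Under the spectral flow,

$$
\rho_k(t)=\mathsf Y(c_k,t)\rho_k(0),\qquad \mathsf R(z,t)=\mathsf Y\,\mathsf R(z,0)\,\mathsf Y^{-1}.
$$

In particular, the curve $\det(\mu-\mathsf R(z))=0$ is constant in time. The coefficients of $\mathsf R$ stay bounded, and

$$
Q(\mathsf RX)=D^2Q(X),\qquad \mathsf R=z^{2N}\big(\sigma+O(1/z)\big), \tag{5.2}
$$

where $D=\prod(z^2-c_k^2)$ and $\sigma=\operatorname{diag}(1,1,-1,\dots,-1)$.

By Lemma 4.1, $Z_N$ does not depend on the labelling, so we may place the factor $z+C_k$ first in $L$. For a unit vector $n$ we have $(1+n)X(1+n)=2\operatorname{tr}((1+n)X)(1+n)$. It follows that

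$$
\mathsf R(c_k)X=Q(\rho_k',X)\,\rho_k \tag{5.3}
$$

for some null $\rho_k'$. The only eigenvalue of $\mathsf R(c_k)$ that can be nonzero is the conserved quantity $\mu_k=Q(\rho_k',\rho_k)$.

We now define the velocities. If $\mu_k=0$, put $\gamma_k=0$.

If $\mu_k\ne0$, it is a simple eigenvalue. Let $\Gamma$ be the compact Riemann surface of the irreducible component of the curve through $\mathsf p_k=(c_k,\mu_k)$. We shall see that, at each point $a\in\Gamma$ over $z=\infty$, the eigenline tends to $\mathbb C(1+e_1)$, to $\mathbb C(1-e_1)$, or to a line in $V\otimes\mathbb C$. Set $\varepsilon_a=1,-1,0$ in these three cases.

Choose $\mathsf p'\in\Gamma$ with $z\in i\mathbb R$ at which $\mu$ is a simple eigenvalue. There is a unique harmonic function $\gamma$ on $\Gamma\setminus z^{-1}(\infty)$ such that

$$
\gamma-\varepsilon_a\operatorname{Re}z\ \text{ is bounded near each }a,\qquad \gamma(\mathsf p')=0 .
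$$

It is the real part of an Abelian integral of the second kind with imaginary periods. Put $\gamma_k=\gamma(\mathsf p_k)$.

### 5.2 Motion of the peaks

**Theorem 5.1.** *On every trajectory of the spectral flow, $y_k(t)-\gamma_kt$ is bounded for $t\in\mathbb R$. Let $\gamma_{(1)}\le\dots\le\gamma_{(N)}$ be the increasing rearrangement of the $\gamma_k$. Every solution with simple spectrum, continued as in Theorem 4.3, satisfies*

$$
x_j(t)=\gamma_{(j)}t+O(1)\quad(t\to+\infty),\qquad x_j(t)=\gamma_{(N+1-j)}t+O(1)\quad(t\to-\infty).
$$

*Moreover, $|\gamma_k|\le c_k$ and $\sum\gamma_k=H$.*

*Proof.* It suffices to prove the first assertion. The others then follow from Lemmas 4.1 and 4.4 and from (4.4).

Suppose $\mu_k=0$. Orthogonal null paravectors are proportional. By (5.3) and conjugation with $\mathsf Y$,

$$
\mathsf R(c_k,t)X=\kappa\,Q(\rho_k(t),X)\rho_k(t)
$$

for a constant $\kappa>0$. The operator $\mathsf R(c_k)$ is a continuous, nowhere zero function of $S$, which ranges over a compact set. Its norm is therefore bounded above and away from zero, so $y_k$ is bounded.

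Now suppose $\mu_k\ne0$. The eigenlines of $\mathsf R(z,t)$ define holomorphic maps $\ell_t:\Gamma\to\mathbb P^d$, with $\ell_t=\mathsf Y\ell_0$ for finite $z$. Each is represented by a column of the adjugate of $\mu-\mathsf R(z,t)$, so their degrees are bounded independently of $t$. Define

$$
g(\mathsf p,t)=\log\frac{\|\mathsf Y(z,t)\psi\|}{\|\psi\|},\qquad 0\neq\psi\in\ell_0(\mathsf p).
$$

Then $g(\mathsf p_k,t)=y_k(t)-y_k(0)$ and $g(\mathsf p',t)=0$.

*Behaviour at infinity.* For a unit vector $\psi\in\ell_t(\mathsf p)$, equation (5.1) gives

$$
\partial_tg=2\operatorname{Re}z\cdot\operatorname{Re}(\bar\psi_0\psi_1).
$$

By (5.2), $\mu/z^{2N}$ tends to $-1$ or $+1$ at $a$. In the first case $\psi_0$ and $\psi_1$ are $O(1/z)$.

In the second case $\psi_V=O(1/z)$. Since $\mu^2\ne D^2$ at $\mathsf p_k$, equation (5.2) also forces $Q(\psi)=0$ throughout $\Gamma$. Hence $\psi_1=\pm\psi_0+O(z^{-2})$, and by continuity the sign is constant near $a$ and in $t$.

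In both cases $\partial_tg=\varepsilon_a\operatorname{Re}z+O(1/z)$. So for each $t$, the function $g-t\gamma$ is bounded on $\Gamma$.

*A bound uniform in time.* Let $\omega_t$ be the pullback of the Fubini–Study form by $\ell_t$. With the appropriate normalization of $dd^c$,

$$
dd^c(g-t\gamma)=\omega_t-\omega_0 .
$$

This holds on all of $\Gamma$, since bounded isolated singularities are removable. Green's formula gives

$$
g(\mathsf p_k,t)-t\gamma_k=\int_\Gamma\mathcal G\,(\omega_t-\omega_0),
$$

where $\mathcal G$ is independent of $t$ and is bounded apart from logarithmic singularities at $\mathsf p_k$ and $\mathsf p'$.

The positive measures $\omega_t$ have uniformly bounded mass. Near $\mathsf p_k$ and $\mathsf p'$ the eigenvalue is simple. There the spectral projections

$$
\operatorname{adj}(\mu-\mathsf R)\big/\partial_\mu\det(\mu-\mathsf R)
$$

are holomorphic, have trace one, and are bounded uniformly in $t$. By Cauchy's estimates, the densities of the $\omega_t$ are uniformly bounded near these two points. The integral is therefore bounded in $t$. ∎

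**Corollary 5.2 (bound states).** *If the spectrum is simple and $u(\cdot,0)\equiv0$, then all $N$ peaks remain in a fixed bounded interval for all $t\in\mathbb R$.*

*Proof.* All $M_j(0)$ lie in $V$, so by (2.2) all $C_k(0)$ do too. The spectral flow is invariant under reversal of time combined with reflection of the $e_1$-components of the $C_k$. This symmetry fixes the initial data, so each $y_k$ is even in $t$. Theorem 5.1 then forces $\gamma_k=0$. ∎

**Remark 5.3.** If (1.2) is replaced by the condition that $w=v(+\infty,t)$ be constant, the solution is elementary. Indeed, $\rho_k(t)=e^{t\mathsf U(c_k)}\rho_k(0)$ and $\mathsf U(c)^3=(c^2-|w|^2)\mathsf U(c)$. Each $y_k$ with $c_k<|w|$ is then periodic.

## 6. Separation of generic peakons

### 6.1 Distinctness of the velocities

Corollary 5.2 shows that the velocities can coincide. To show that this is exceptional, we continue $\gamma_k-\gamma_l$ to complex parameters and let $c_k\to\infty$.

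We use Slodkowski's theorem [16], together with the dilatation bound of [6]. Suppose $h_\tau:E\to\hat{\mathbb C}$, for $|\tau|<1$, are injections of a set $E\subset\hat{\mathbb C}$ that depend holomorphically on $\tau$, with $h_0=\mathrm{id}$. Then they extend to a continuous family of homeomorphisms of $\hat{\mathbb C}$, starting at the identity, in which $h_\tau$ is $\frac{1+|\tau|}{1-|\tau|}$-quasiconformal.

**Theorem 6.1.** *If $d\ge2$, the velocities $\gamma_1,\dots,\gamma_N$ are pairwise distinct on an open subset of $\mathcal S$ of full measure.*

*Proof.* **Step 1: a complex family of curves.** Let $\mathcal P$ be the variety of complex parameters $(c_j,S_j)_{j=1}^N$ with $(S_j,S_j)=c_j^2$. It is irreducible because $d\ge2$.

Let $B$ be the finite set consisting of the points $\pm c_j$ and the zeros in $z$ of the discriminant of the square-free part of $\det(\mu-\mathsf R(z))$. Choose a nonempty smooth Zariski open set $\mathcal P^\circ$ on which:

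* the $c_j^2$ are distinct and nonzero;
* $H$ and all the $\mu_j$ are nonzero;
* the square-free part has its generic degree, and the points of $B$ move holomorphically without colliding.

The second condition is nonempty, as the choice $S_j=c_je_1$ with $c_j>0$ shows. The set $\mathcal P^\circ$ is connected, and its real points have full measure in the real parameter space. Over it, the normalized curves form a holomorphic family.

The operator $\mathsf R(c_j)$ still has rank one, so the points $\mathsf p_j$ are defined. First-order perturbation theory in (5.2) gives two branches

$$
\mu=z^{2N}\big(1\pm2H/z+O(z^{-2})\big),
$$

whose eigenlines tend to $\mathbb C(1\pm e_1)$. They define points $\infty_\pm$. Let $\Gamma$ be the component containing $\infty_+$.

**Step 2: one large amplitude.** Fix $k$ and put $S_k=se_1+q$ with $q\in V\otimes\mathbb C$, so that $c:=c_k=s+O(1/s)$. Keep $q$ and the other parameters fixed and generic. The resulting path lies in $\mathcal P^\circ$ for all complex $s$ with $|s|\ge s_0$.

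Put $r=r_0|s|^{1/2}$, where $r_0$ is a large constant. We claim that on the whole region $|z|\ge r$ there are two single-valued holomorphic eigenvalue branches

$$
\mu_\pm=z^{2N-2}(z\pm c)^2\big(1+O(1/z)\big). \tag{6.1}
$$

All constants in this step are independent of $s$.

By cyclic permutation of its factors, $\mathsf R$ is conjugate to $z^{2N-2}\mathsf B(\sigma+O(1/z))$, where $\mathsf BX=(z+S_k)X(z+S_k)$. Let $\mathsf B^0$ be the same operator with $ce_1$ in place of $S_k$.

For $|z|\ge2|c|$ we have $\mathsf B=\mathsf B^0(1+O(1/z))$. For $|z|\le2|c|$, a complex rotation of the form $1+O(1/s)=1+O(1/z)$ conjugates $\mathsf B$ to $\mathsf B^0$. In either case $\mathsf R$ is conjugate to $z^{2N-2}\mathsf B^0\sigma(1+O(1/z))$.

In the basis $1+e_1,\ 1-e_1,\ e_2,\dots,e_d$, the matrix $\mathsf B^0\sigma$ is diagonal, with entries

$$
\Delta_+=(z+c)^2,\qquad \Delta_-=(z-c)^2,\qquad \Delta_0=c^2-z^2\quad(d-1\text{ times}).
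$$

For any two of these three values and $z\ne\pm c$,

$$
\frac{|\Delta-\Delta'|}{|\Delta|+|\Delta'|}\ge\frac12\min\Big(\Big|\frac zc\Big|,\Big|\frac cz\Big|\Big).
$$

If $r_0$ and $|s|$ are large, the right side exceeds any prescribed multiple of $1/|z|$ on $|z|\geq r$. The Gershgorin discs about $\Delta_\pm$, which have radii $|\Delta_\pm|\,O(1/z)$, are then disjoint from all the others. This proves (6.1) for $z\ne\pm c$, and the singularities at $\pm c$ are removable.

The sheets (6.1) contain $\infty_\pm$ respectively. Since $\mu_+(c)\ne0$, the point $\mathsf p_k$ lies on the sheet $\mu_+$. As $k$ was arbitrary and $\mathcal P^\circ$ is connected, all the $\mathsf p_j$ lie on $\Gamma$ throughout $\mathcal P^\circ$.

**Step 3: a holomorphic extension of $\gamma_k-\gamma_l$.** Let $\Lambda\subset H_1(\Gamma,\mathbb R)$ be a Lagrangian subspace. Every closed complex form $\theta$ whose periods vanish on $\Lambda$ satisfies

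$$
\int_\Gamma\theta\wedge\bar\theta=0. \tag{6.2}
$$

In particular, a holomorphic differential with this property is zero. Hence there is a unique meromorphic differential $\Omega$ with zero periods on $\Lambda$ whose only singular parts are $\pm dz$ at those of $\infty_\pm$ that lie on $\Gamma$.

For real parameters, complex conjugation acts on $\Gamma$. It fixes the $\mathsf p_j$ and preserves $\gamma$. It reverses the intersection form, so its fixed subspace $\Lambda$ is Lagrangian. The periods of $2\partial\gamma$ on $\Lambda$ are both real and imaginary, so they vanish. Thus $\Omega=2\partial\gamma$.

For $k\neq l$, let $\delta$ be the mean of a path from $\mathsf p_l$ to $\mathsf p_k$ and its conjugate. Then

$$
\gamma_k-\gamma_l=f:=\int_\delta\Omega .
$$

Transport $\Lambda$ and $\delta$ continuously with the parameters. This extends $f$ holomorphically along every path in $\mathcal P^\circ$, and $f=\gamma_k-\gamma_l$ at nearby real points.

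It remains to show that no branch of $f$ vanishes identically. Then $\gamma_k-\gamma_l$ is locally a nonzero real analytic function, and the theorem follows. Suppose that some branch does vanish identically. Then so does its continuation to the path of Step 2.

**Step 4: the growth of $f$.** Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $\phi=\pm z\,\chi(|z|/r)$ on the sheets (6.1), and $\phi=0$ elsewhere on $\Gamma$.

The form $\theta=\Omega-d\phi$ is smooth and closed, with zero periods on $\Lambda$. Its $(0,1)$-part is $-\bar\partial\phi$, which has $L^2$ norm $O(r)$. By (6.2) its $(1,0)$-part has the same norm. Since $\phi(\mathsf p_k)=c$ and $\phi(\mathsf p_l)=0$ for large $s$,

$$
f=c+\int_\delta\theta,\qquad \|\theta\|_{L^2}=O(|s|^{1/2}). \tag{6.3}
$$

The points of $B$ are distinct algebraic functions of $s$. After increasing $s_0$, their mutual distances exceed $2|s|^{-m}$ for some positive integer $m$. Consider $B\cup\{\infty\}$ together with the two discs

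$$
\{c_i+\zeta s^{-m}:|\zeta|\le1\},\qquad i=k,l .
$$

This set moves injectively and holomorphically with the parameter

$$
\tau=\frac{\log(s/s_0)-1}{\log(s/s_0)+1},
$$

which identifies the universal cover of $\{|s|>s_0\}$ with the unit disc.

Extend the motion by Slodkowski's theorem and lift it to the curves. Let $\Gamma_*$ be the curve at $\tau=0$. For real $s\to\infty$ we obtain $O(\log s)$-quasiconformal maps $h_s:\Gamma_*\to\Gamma$. They transport $\delta$, and they are conformal on fixed neighbourhoods of its endpoints.

The form $h_s^*\theta$ is closed, and it is holomorphic on those neighbourhoods. Its $L^2$ norm is $O(\sqrt{\log s})\,\|\theta\|_{L^2}$.

On the fixed surface $\Gamma_*$, integration over $\delta$ is an $L^2$-bounded functional on such forms. To see this, decompose the form as a harmonic form plus $d\eta$, where $\eta$ has mean zero. The harmonic forms make up a finite-dimensional space. The function $\eta$ is harmonic near the endpoints, so its values there are controlled by the mean value property and the Poincaré inequality.

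Equation (6.3) now gives

$$
f=s+O\big(\sqrt{s\log s}\,\big).
$$

This is nonzero for large $s$, a contradiction. ∎

### 6.2 Resolution into separate peaks

**Theorem 6.2.** *Let $d\geq2$. For almost every initial configuration, the solution of (1.3) exists for all $t\in\mathbb R$, and its spectral data can be labelled so that $\gamma_1>\dots>\gamma_N$.*

*Let $(\hat y_k(t),S_k(t))$ be the solution of the free chain (4.4) whose initial value is obtained from these data by (4.2). Put $\beta=\min_k(\gamma_k-\gamma_{k+1})$. Then, as $t\to+\infty$,*

$$
x_{N+1-k}(t)=\hat y_k(t)+O(e^{-\beta t}),\qquad M_{N+1-k}(t)=S_k(t)+O(e^{-\beta t}).
$$

*In particular, $|M_{N+1-k}(t)|\to c_k$. The corresponding statement holds as $t\to-\infty$, with the labelling reversed.*

*If $N\ge2$, then for almost every initial configuration $(M_1,\dots,M_N)$ has no limit as $t\to+\infty$.*

*Proof.* The first sentence follows from Theorems 4.3 and 6.1. By Theorem 5.1, for large $t$ we have $y_1>\dots>y_N$ and $\epsilon=O(e^{-\beta t})$. Lemma 4.4 and Proposition 4.2 then give the estimates. The case $t\to-\infty$ is treated in the same way.

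In (4.4), each $S_k$ rotates with an angular velocity that does not depend on $S_k$. The flow therefore preserves volume on the compact product of the spheres $|S_k|=c_k$. By Poincaré's theorem almost every orbit is recurrent, and a recurrent orbit that converges is an equilibrium. For $N\ge2$ the equilibria form a proper algebraic subset. So $S(t)$, and with it $(M_1,\dots,M_N)$, almost never converges. ∎

## 7. Conclusions

For $\alpha>0$, the vector peakon system is governed by a compact spin chain. The chain drives the spectral data, scalar determinants recover the peaks from those data, and the spectral curve of the chain gives their mean velocities. With at least two components, collisions and bound states are both exceptional. Persistent exchange between separated amplitudes, proved in [13] for two peakons in Minkowski signature, is the generic behaviour in Euclidean signature for all $N\geq2$ and $d\ge2$.

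Three questions are not settled here.

1. **Non-simple spectrum.** Theorem 5.1 does not cover the configurations with a non-null residue.
2. **Internal motion.** We have determined the mean velocities but have not written the trajectories of (4.4) in theta functions.
3. **General measures.** Formula (2.4) suggests an approach to infinitely many peaks, but the constants in Lemma 4.4 depend on $N$ and on the gaps between the $c_k$.

## References

[1] V. E. Adler, Integrable deformations of a polygon, *Physica D* 87 (1995); arXiv:solv-int/9407004.

[2] P. Adamopoulou and G. Papamikos, Drinfel'd–Sokolov construction and exact solutions of vector modified KdV hierarchy, arXiv:1910.00885.

[3] R. Beals, D. H. Sattinger and J. Szmigielski, Multipeakons and the classical moment problem, *Adv. Math.* 154 (2000), 229–257.

[4] R. Beals and J. Szmigielski, A 2-component Camassa–Holm equation, Euler–Bernoulli beam problem and non-commutative continued fractions, arXiv:2011.05964.

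[5] R. Beals and J. Szmigielski, A generalization of the beam problem: connection to multi-component Camassa–Holm dynamics, arXiv:2509.14639.

[6] L. Bers and H. L. Royden, Holomorphic families of injections, *Acta Math.* 157 (1986), 259–286.

[7] R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, *Phys. Rev. Lett.* 71 (1993), 1661–1664.

[8] J. Eckhardt and A. Kostenko, An isospectral problem for global conservative multi-peakon solutions of the Camassa–Holm equation, *Comm. Math. Phys.* 329 (2014), 893–918.

[9] P. R. Graves-Morris and C. D. Jenkins, Vector-valued rational interpolants III, *Constr. Approx.* 2 (1986).

[10] P. R. Graves-Morris, G. A. Baker Jr. and C. F. Woodcock, Cayley's theorem and its application in the theory of vector Padé approximants, *J. Comput. Appl. Math.* 66 (1996).

[11] A. N. W. Hone, V. S. Novikov and J. Szmigielski, Vector peakon equations and isospectral flows in Clifford algebras, arXiv:2606.17238.

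[12] M. Huhtanen and A. Perämäki, Function theory of antilinear operators, arXiv:1212.0360.

[13] A. Karlson and J. Szmigielski, Two-peakon dynamics in the Clifford algebra generalization of the Camassa–Holm equation, arXiv:2608.08194.

[14] I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, *Russian Math. Surveys* 32 (1977).

[15] A. Pushnitski and F. Štampach, An inverse spectral problem for non-self-adjoint Jacobi matrices, arXiv:2305.19608.

[16] Z. Slodkowski, Holomorphic motions and polynomial hulls, *Proc. Amer. Math. Soc.* 111 (1991), 347–355.

[17] A. P. Veselov and A. B. Shabat, Dressing chains and the spectral theory of the Schrödinger operator, *Funct. Anal. Appl.* 27 (1993).
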